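# Modular compactifications of $\mathcal M_g$: an obstruction from the elliptic $m$-fold point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a smoothable curve of genus $g$ with a non-separating elliptic $m$-fold point, $m\ge 12$, is a limit of smooth curves in every effective divisor of $\mathcal M_g$. Consequently, an open substack of smoothable curves containing such a curve has no non-constant morphism to a scheme. In particular, geometric invariant theory cannot extend Smyth's sequence of $m$-stability conditions to unpointed curves of higher genus. We also show that no moduli scheme separates curves with a non-separating rational $m$-fold point, $m\ge4$.

## 1. Introduction

### 1.1. Why twelve?

The Deligne–Mumford compactification is one of many modular compactifications of the space of smooth curves. In genus one there is a whole sequence of alternatives.

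**Theorem** (Smyth [S1, S2]). *For $1\le m<n$, there is a projective modular compactification of $M_{1,n}$ whose curves have nodes and elliptic $l$-fold points, $l\le m$.*

For $m\geq3$, the elliptic $m$-fold point is the union of $m$ general lines through the origin of $\mathbb A^{m-1}$. It replaces a subcurve of genus one meeting the rest of the curve in $m$ points. The theorem was motivated by the following question from [S1].

**Problem.** Which deformation-open collections of singularities can be supplemented by a global condition so as to give a proper moduli space of curves?

Smyth explains that his construction does not extend directly to higher genus, because subcurves of genus one can interact. He suggests that geometric invariant theory or Artin stacks will be needed. For cusps and tacnodes, geometric invariant theory succeeds [Sch, HH], and later work has concentrated on further double points [AFSW, TV]. For the elliptic $m$-fold point, the character computations of [AFS] predict an appearance at slope $12-m$ in the log minimal model program of $\overline M_g$.

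That prediction concerns one particular family of birational models. There are many other compactifications [S3, AH], some of them non-projective [Adm]. Our purpose is to show that the number $12-m$ obstructs every moduli scheme, whatever its polarization and whatever other curves it contains.

Let $\mathcal V_g$ be the stack of smoothable, connected, reduced, complete curves of arithmetic genus $g\ge3$. Call a singular point $p\in C$ *non-separating* if the normalization of $C$ at $p$ is connected. Every singular point of an irreducible curve is non-separating.

**Main Result.** *Let $C\in\mathcal V_g$ have a non-separating elliptic $m$-fold point, with $m\ge12$.*

1. *The closure in $\mathcal V_g$ of every prime divisor of $\mathcal M_g$ contains $[C]$.*
2. *If $\mathcal U\subset\mathcal V_g$ is open and contains $[C]$, then every morphism from $\mathcal U$ to a scheme is constant.*
3. *If $\mathcal U'\to\mathcal U$ is finite and surjective, with $\mathcal U'$ integral, then every morphism from $\mathcal U'$ to a quasi-projective scheme is constant.*

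*For $g\le16$, the same conclusions hold for $m\ge6$.*

**Remarks.**

(1) Suppose an open substack of the stack of all curves has a good moduli space which is a scheme birational to $M_g$, for example a GIT quotient. By (2), it does not contain $C$. This remains so if the substack is allowed to contain non-Gorenstein curves, non-reduced curves, or curves with infinite automorphism groups. By (3), passing to a finite cover does not restore projectivity.

(2) The obstruction is not caused by automorphisms or by non-unique limits. For $g\ge25$, it applies to a separated algebraic space of irreducible curves which contains $M_g$ (Corollary 3.5). Earlier examples of non-quasi-projective moduli spaces are due to Kollár [K].

(3) The absence of marked points matters. The proof uses that the coefficient of $\lambda$ in an effective divisor is positive, which fails for the Weierstrass divisor on $\mathcal M_{g,1}$.

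(4) We do not settle the Problem in full. We do not exclude proper moduli spaces which are only algebraic spaces, and we do not prove that twelve is optimal. For smaller $m$, Theorem 3.3 shows that a moduli scheme can exist only if $\overline M_g$ has a divisor with $a/b_0\le 12-m$. See [BG] for recent work on slopes in large genus.

### 1.2. Outline of results

In Section 2, we determine which curve with an elliptic $m$-fold point results from a given degeneration. It depends only on the complement of the elliptic subcurve and on the normal direction in which the family approaches the boundary. In particular, it does not remember the moduli of the elliptic subcurve.

In Section 3, we use a modular curve to vary the elliptic subcurve in a complete family, keeping the singular limit fixed. The leading term of the equation of a divisor has positive degree on this family, so it must vanish somewhere. At a zero we find an arc in the divisor which converges to the prescribed singular curve.

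In Appendix A, we treat the other sequence of singularities considered in [S1], the rational $m$-fold points.

### 1.3. Notation

We work over $\mathbb C$. The stack $\mathcal V_g$ is the closure of $\mathcal M_g$ in the stack of connected reduced curves, with its reduced structure. It is irreducible, algebraic and locally of finite type [S3].

The letter $\Delta$ denotes a small disc with coordinate $s$, which we shrink when convenient. A proper flat analytic family of curves over $\Delta$ is induced by a holomorphic map to a Hilbert scheme. Thus, if its general fibers lie in a closed substack of $\mathcal V_g$, so does its special fiber.

For a prime divisor $D\subset\mathcal M_g$, we write $D^{\mathcal V}$ for its closure in $\mathcal V_g$. We write $\overline D$ for its closure in $\overline{\mathcal M}_g$, and
$$[\overline D]=a\lambda-b_0\delta_0-\dots-b_{\lfloor g/2\rfloor}\delta_{\lfloor g/2\rfloor}.$$
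Throughout, $m\ge3$.

## 2. Geometry of the elliptic $m$-fold point

### 2.1. Attaching data

Let $(Y,q_1,\dots,q_m)$ be a smooth connected pointed curve of genus $g-m$.

**Definition 2.1.** Given non-zero tangent vectors $\tau_i\in T_{q_i}Y$, let $Y_\tau$ be the curve obtained by identifying the points $q_i$, with local ring
$$\Big\{F\ :\ F(q_1)=\dots=F(q_m),\quad \sum_i\tau_i(F)=0\Big\}$$
at the resulting point.

These are $m$ independent conditions, so $Y_\tau$ has arithmetic genus $g$.

By [S1, Lemma 2.2], a singularity with $m$ branches is an elliptic $m$-fold point precisely when its maximal ideal consists of the functions vanishing at the $q_i$ whose first derivatives lie in a hyperplane containing no coordinate axis. Hence the curves $Y_\tau$ are exactly the irreducible curves of genus $g$ whose only singularity is an elliptic $m$-fold point.

### 2.2. Singular limits

Let $E$ be a connected nodal curve of arithmetic genus one with $\omega_E\simeq\mathcal O_E$, and let $\theta$ generate $\omega_E$. Attach $E$ to $Y$ by identifying distinct smooth points $p_i\in E$ with the points $q_i$.

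Let $\mathcal C\to\Delta$ be a smoothing of $E\cup Y$. Near the $i$-th attaching node, write its equation as
$$x_iy_i=t_i(s),$$
where $x_i$ restricts to a coordinate on $E$ and $y_i$ to a coordinate on $Y$.

That a smoothing in which the $t_i$ vanish to equal order gives an elliptic $m$-fold point is Smyth's balancing condition [S1, §2.3]. We need to know the attaching data as well.

**Proposition 2.2.** *Suppose that $t_i(s)=c_is^k+O(s^{k+1})$, with all $c_i\ne0$. Then $E$ can be contracted to give a flat family with special fiber $Y_\tau$, where*
$$\tau_i=c_i\,\theta\Big(\frac{\partial}{\partial x_i}\Big|_{p_i}\Big)\,\frac{\partial}{\partial y_i}\Big|_{q_i}.$$

*Proof.* The surface $\mathcal C$ is normal, and $E$ is a connected proper subcurve of a fiber. By Grauert's criterion, $E$ contracts to a point $p$ of a normal surface $\mathcal C'$, proper and flat over $\Delta$. The special fiber $C'$ is generically reduced and has no embedded points, so it is reduced. It has arithmetic genus $g$ and normalization $Y$.

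It suffices to prove that
$$\sum_i\tau_i(F|_Y)=0\tag{1}$$
for every function $F$ holomorphic near $p\in\mathcal C'$. Indeed, (1) gives $\mathcal O_{C'}\subset\mathcal O_{Y_\tau}$, and equality follows because the arithmetic genera agree.

We first choose a relative differential. Near the $i$-th node, a section of $\omega_{\mathcal C/\Delta}$ has an expansion
$$\Theta=\big(h_i(s)+x_iA_i(x_i,s)+y_iB_i(y_i,s)\big)\frac{dx_i}{x_i}.$$
The vanishing cycles $\gamma_i$ of these nodes together bound the part of the fiber near $E$. Thus $\sum h_i=0$, and we have a map of vector bundles
$$\pi_*\omega_{\mathcal C/\Delta}\longrightarrow\Big\{(h_i)\in\mathcal O_\Delta^m:\sum h_i=0\Big\}.$$
It is surjective at $s=0$, because $E$ and $Y$ are connected and therefore carry differentials with any prescribed residues of sum zero. Its kernel is then a subbundle, whose fiber at $0$ contains the differential equal to $\theta$ on $E$ and to zero on $Y$. We may therefore choose $\Theta$ with
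$$h_i(s)=0,\qquad A_i(0,0)=\theta(\partial/\partial x_i),\qquad B_i(y_i,0)=0.$$

Pull $F$ back to a neighborhood of $E$, and write
$$F=e_i(s)+x_iu_i(x_i,s)+y_iv_i(y_i,s)$$
near the $i$-th node. Substituting $y_i=t_i/x_i$ gives
$$\frac1{2\pi\sqrt{-1}}\int_{\gamma_i}F\Theta
=t_i\big(v_i(0,s)A_i(0,s)+u_i(0,s)B_i(0,s)\big)+O(t_i^2).$$
These integrals sum to zero by Stokes' theorem. Dividing by $s^k$ and letting $s\to0$, we obtain
$$\sum_ic_iA_i(0,0)v_i(0,0)=0.$$
Since $v_i(0,0)$ is the derivative of $F|_Y$ with respect to $y_i$ at $q_i$, this is (1). ∎

In coordinate-free terms, the family approaches the boundary in the direction
$$\Big(c_i\frac\partial{\partial x_i}\otimes\frac\partial{\partial y_i}\Big)_i\in\bigoplus_iT_{p_i}E\otimes T_{q_i}Y,$$
and $\tau$ is obtained by applying $\theta$ to the first factors.

## 3. Divisors on $\mathcal V_g$

### 3.1. A complete family with constant singular limit

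Fix $(Y,q_1,\dots,q_m)$ and $\tau$. Put
$$\mathcal S=\overline{\mathcal M}_{1,m}\times\mathcal M_{g-m,m}.$$
The gluing morphism $\xi:\mathcal S\to\overline{\mathcal M}_g$ is unramified, with normal bundle
$$N=\bigoplus_{i=1}^mT_{p_i}\otimes T_{q_i}.$$

**Lemma 3.1.** *There are a smooth complete curve $B$, a morphism $B\to\overline{\mathcal M}_{1,m}\times\{(Y,q_i)\}$, and a line bundle $L$ of degree $d>0$ on $B$, with the following properties.*

1. *The dualizing sheaf of the family of genus one curves is the pullback of $L$.*
2. *On $B$, we have $\deg\lambda=d$, $\deg\delta_0=(12-m)d$, and $\deg\delta_i=0$ for $i>0$.*
3. *There is a subbundle $L^{-1}\subset N|_B$ such that every smoothing which approaches $\mathcal S$ in a direction belonging to this subbundle contracts to $Y_\tau$.*

*Proof.* Choose $r\ge3$ with $r^2\ge m$, and let $B$ be the complete modular curve of full level $r$. It carries a smooth elliptic surface whose fibers are smooth or are $r$-gons, with $r^2$ disjoint torsion sections in the smooth locus [DR]. The relative dualizing sheaf is the pullback of a line bundle $L$ of degree $d>0$. By Noether's formula, the fibers have $12d$ nodes in total.

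Mark $m$ of the sections and stabilize. This contracts only the unmarked components of the polygons. It preserves the description of the dualizing sheaf, which gives (1), and it preserves the number of nodes counted with multiplicity. In particular, $T_{p_i}\simeq L^{-1}$ for every $i$.

Now attach $Y$. The Hodge bundle changes by trivial factors. Each attaching node contributes $\deg(T_{p_i}\otimes T_{q_i})=-d$ to $\delta_0$, and no fiber has a separating node. This proves (2).

Finally, the isomorphisms $L^{-1}\simeq T_{p_i}$ and the constant vectors $\tau_i$ define an inclusion $L^{-1}\to N|_B$. All its components are nowhere zero, and applying a generator $\theta$ of $L$ gives a multiple of $\tau$. Thus (3) follows from Proposition 2.2. ∎

### 3.2. Divisors through a singular curve

We recall two standard inequalities.

**Lemma 3.2.** *For every prime divisor $D\subset\mathcal M_g$, we have $a>0$ and $b_0\ge0$.*

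*Proof.* For $g\ge3$, the boundary of the Satake compactification of $M_g$ has codimension at least two. Intersecting general ample hypersurfaces through a point of $D$, we obtain a complete curve in $M_g$ which meets $D$ and is not contained in it. Both $D$ and $\lambda$ have positive degree on this curve, so $a>0$.

Next, fix a general curve of genus $g-1$. Attaching a fixed general elliptic tail at a moving point gives a family not contained in $\overline D$, and hence $(2g-4)b_1\ge0$. Identifying a moving point with a fixed general point gives another such family, and hence $(2g-2)b_0-b_1\ge0$. ∎

**Theorem 3.3.** *Let $D\subset\mathcal M_g$ be a prime divisor with*
$$a>(12-m)b_0.$$
*Then $D^{\mathcal V}$ contains every curve of $\mathcal V_g$ having a non-separating elliptic $m$-fold point.*

*Proof.* We proceed in three steps.

**Step 1.** *Reduction to the curves $Y_\tau$.*

Let $p\in C$ be the given point. All singularities of $C$ are smoothable, and deformations of the singularities of a reduced curve can be prescribed independently. Smooth every singularity other than $p$, and take the trivial deformation at $p$.

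Normalizing along the resulting section gives a proper flat family with connected reduced special fiber. Its general fiber is therefore connected and smooth. Thus $C$ is a limit of curves of the form $Y_\tau$. Since $D^{\mathcal V}$ is closed, we may assume that $C=Y_\tau$.

**Step 2.** *The leading term of $\overline D$ vanishes in one of the directions of Lemma 3.1.*

In a versal deformation of a curve parametrized by $\mathcal S$, the corresponding branch of $\mathcal S$ is defined by $t_1=\dots=t_m=0$. Let $\mu\ge0$ be the order of vanishing of a local equation $f$ of $\overline D$ along this branch. Since $\mathcal S$ is irreducible, $\mu$ does not depend on the chart. The terms of degree $\mu$ in the $t_i$ define a non-zero section
$$f_\mu\in H^0\big(\mathcal S,\ \xi^*\mathcal O(\overline D)\otimes\operatorname{Sym}^\mu N^\vee\big).$$

Evaluate $f_\mu$ on the subbundle $L^{-1}\subset N|_B$. We obtain a section, possibly zero, of $\mathcal O(\overline D)|_B\otimes L^\mu$. By Lemma 3.1, this line bundle has degree
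$$\big(a-(12-m)b_0+\mu\big)d>0.$$
The section therefore vanishes at some point $b\in B$.

**Step 3.** *Construction of an arc in $D$.*

Take a versal deformation of the stable curve corresponding to $b$, and blow up $t_1=\dots=t_m=0$. Let $z$ be the point of the exceptional divisor given by the line $L_b^{-1}\subset N_b$.

The strict transform of $\{f=0\}$ meets the exceptional divisor in $\{f_\mu=0\}$, so it passes through $z$. None of its components lies over the boundary of $\overline{\mathcal M}_g$, because $\overline D$ has no boundary component. We may therefore choose a holomorphic map from $\Delta$ to the strict transform which sends $0$ to $z$, and sends the punctured disc to points over $D$.

The induced family is a smoothing which approaches $\mathcal S$ in the direction $L_b^{-1}$. By Lemma 3.1(3), it contracts to a family with special fiber $Y_\tau$. Its other fibers lie in $D$, so $[Y_\tau]\in D^{\mathcal V}$. ∎

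In small genus, the hypothesis of the theorem holds well before $m=12$.

**Lemma 3.4.** *If $6\le g\le16$, every prime divisor of $\mathcal M_g$ satisfies $a>6b_0$.*

*Proof.* Suppose that $a\le6b_0$, so that $b_0>0$. By [FP, §1],
$$b_1\ge12b_0-a,\qquad b_i\ge(6i+18)b_0-(i+1)a\quad(2\le i\le \lfloor g/2\rfloor).$$
Thus $b_i\ge6b_0$ for all $i>0$. The canonical class of $\overline M_g$ is $13\lambda-2\delta-\delta_1$. Subtracting $(2/b_0)\overline D$ from it leaves a positive multiple of $\lambda$ plus an effective boundary class.

The canonical class is therefore big, and $\overline M_g$ is of general type by the extension theorem for pluricanonical forms [HM]. But $\overline M_g$ is uniruled for $g\le16$; see [FV] and the references there. ∎

### 3.3. Morphisms to schemes

*Proof of the Main Result.* If $m\ge12$, Lemma 3.2 gives $a>(12-m)b_0$ for every prime divisor. If $g\le16$ and $m\ge6$, then $g\ge m\ge6$, and Lemmas 3.2 and 3.4 give the same inequality. Part (1) now follows from Theorem 3.3.

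For (2), we claim that a regular function $h$ on an open neighborhood of $[C]$ is constant. Otherwise, choose a value $c\ne h([C])$ taken by $h$ on a smooth curve. A component of $\{h=c\}$ then determines a prime divisor of $\mathcal M_g$ whose closure misses $[C]$. This contradicts (1).

Given a morphism $\mathcal U\to X$ to a scheme, apply the claim to the preimage of an affine neighborhood of the image of $[C]$. The morphism is constant on this dense open substack. Since $\mathcal U$ is integral, it is constant everywhere.

For (3), the fiber of $\mathcal U'$ over $[C]$ has finitely many points. Their images in a quasi-projective scheme lie in a common affine open set. If the morphism is non-constant, we obtain a non-constant function $h$ which is regular near the whole fiber. A component of a general level set of $h$ is a divisor which meets the preimage of $\mathcal M_g$, and whose closure misses the fiber. Its image under the finite morphism contradicts (1). ∎

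**Corollary 3.5.** *Let $g\ge25$, and let $\mathcal W\subset\mathcal V_g$ be the open substack of irreducible curves of geometric genus greater than $g/2$. Then $\mathcal W$ is a separated Deligne–Mumford stack. Its coarse moduli space contains $M_g$ and has no non-constant morphism to a scheme.*

*Proof.* The automorphism group of such a curve embeds in that of its normalization, so it is finite.

By the refined valuative criterion, separatedness may be checked on families over a discrete valuation ring with smooth generic fiber. After a base change, two models in $\mathcal W$ of the same generic fiber are dominated by a common nodal model. Its special fiber has at most one component of geometric genus greater than $g/2$. Both models are normal and are obtained by contracting all the other components. The isomorphism of generic fibers therefore extends uniquely.

The coarse space exists by the Keel–Mori theorem. Since $g-12>g/2$, the stack $\mathcal W$ contains the curves $Y_\tau$ with $m=12$, and the Main Result applies. ∎

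## Appendix A. Singularities of genus zero

The rational $m$-fold point is the union of the coordinate axes in $\mathbb A^m$. It is set aside in [S1] because it is not Gorenstein, which leaves the moduli problem without an evident polarization. For unpointed irreducible curves and $m\ge4$, no polarization exists.

Let $Y$ be a smooth connected curve of genus $g-m+1$. For distinct points $q=(q_1,\dots,q_m)$, let $Y_q$ be the curve obtained by gluing them to a rational $m$-fold point.

**Proposition A.1.** *Let $m\ge4$, and let $\mathcal U\subset\mathcal V_g$ be an open neighborhood of $[Y_q]$. Every morphism from $\mathcal U$ to a scheme is constant on the non-isotrivial family obtained by moving $q_1$.*

*Proof.* The stable limits of smoothings of $Y_q$ are the curves $Y\cup E$ with $E\in\overline M_{0,m}$. Conversely, contracting $E$ in any smoothing of $Y\cup E$ gives a singularity with $m$ branches and $\delta$-invariant $m-1$. The resulting special fiber is therefore $Y_q$.

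Letting $E$ and $q_1$ vary, and stabilizing when $q_1$ meets another $q_i$, gives a morphism
$$\phi:\overline M_{0,m}\times Y\longrightarrow\overline{\mathcal M}_g.$$
Here $\phi^*\lambda\equiv0$, and there are no separating nodes. Hence
$$\phi^*\overline D\equiv-b_0\,\phi^*\delta_0$$
for every prime divisor $D\subset\mathcal M_g$. On each fiber $\overline M_{0,m}$, the class $-\phi^*\delta_0$ is the ample class $\psi-\delta=\kappa$.

Suppose that $D^{\mathcal V}$ misses $[Y_q]$. By the first paragraph, $\overline D$ misses $\phi(\overline M_{0,m}\times\{q_1\})$. This fiber has positive dimension, so $b_0=0$. Then $\phi^*\overline D$ is an effective, numerically trivial divisor on a projective variety, and so it is empty. Using the first paragraph again, $D^{\mathcal V}$ misses every curve obtained by moving $q_1$.

Now let $h$ be a regular function on a finite-type neighborhood of $[Y_q]$, and suppose that it is non-constant along this family. For general $c$, every component of $\{h=c\}$ meets $\mathcal M_g$ and misses $[Y_q]$. One of them contains another member of the family, which is a contradiction. Applying this to functions on an affine neighborhood of the image of $[Y_q]$ proves the proposition. ∎
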